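\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Matrix Chaos Inequalities with Weak Variance Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The iterated noncommutative Khintchine inequality determines the norm of a matrix chaos of order $q$ up to $q$ factors of $\sqrt{\log D}$, where $D$ measures the size of the model. We show that the $j$th factor can be replaced by $\sqrt{\log D/\log(e+\sigma/u_j)}$. Here $\sigma$ is the usual variance parameter, and $u_j$ is a weak variance parameter, defined by injective norms of the entrywise absolute value of the coefficient tensor. The bound is attained for all values of these factors, and is new already for Gaussian series. It yields the exact power of the logarithm for all chaoses indexed by linear maps over a prime field. We also obtain the optimal logarithmic power in the iterated strong Khintchine inequality, and a strong Rosenthal inequality in which the distribution of the entries affects only the smallest parameter.
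\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of nonasymptotic random matrix theory is concerned with deciding when a logarithm is really present. For a $d\times d$ Gaussian series $X=\sum_i g_iA_i$, the noncommutative Khintchine (NCK) inequality gives $\sigma\lesssim\E\|X\|\lesssim\sigma\sqrt{\log d}$, where $\sigma^2=\|\E X^\top X\|\vee\|\E XX^\top\|$. Either side can be sharp.

It was long conjectured that the logarithm is governed by the \emph{weak variance}
$$\sigma_*^2=\sup_{\|x\|=\|y\|=1}\E\langle x,Xy\rangle^2;$$
see \cite[Conjecture 1.6]{BB}. This was disproved in \cite[\S8.1]{BBvH}: no inequality $\E\|X\|\lesssim\sigma+(\log d)^\beta\sigma_*$ holds. The strong NCK inequalities therefore use larger parameters, namely the covariance parameter $v$ of \cite{BBvH} and the recent parameter $\kappa\le\min\{\sigma,v\}$ of \cite{Fock}, for which $\E\|X\|\lesssim\sigma+\kappa\sqrt{\log d}$.

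Bandeira, Lucca, Nizi\'c-Nikolac and van Handel \cite{BLNvH} developed such a theory for a \emph{matrix chaos} $Y$, whose entries are polynomials of degree $q$ in independent variables. For subgaussian variables they proved
\begin{equation}\label{eq:old}
\sigma\lesssim_q\E\|Y\|\lesssim_q\min\big\{(\log D)^{q/2}\sigma,\ \ \sigma+(\log D)^{(q+2)/2}v\big\},
\end{equation}
where $D$ is essentially the dimension plus the number of variables. If $v$ is small, all the logarithms disappear. If $v\gtrsim\sigma$, all of them remain, although the truth may be any intermediate power.

This paper treats the $q$ logarithms one at a time, and shows that weak variance parameters do control them.

\medskip

\textbf{Contributions and prior work.} Our main result, Theorem \ref{thm:main}, is the inequality
\begin{equation}\label{eq:new}
\E\|Y\|\lesssim_q\sigma\prod_{j=1}^q\sqrt{\frac{\log D}{\log(e+\sigma/u_j)}}.
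\end{equation}
The parameters $u_1\ge\dots\ge u_q$ are injective norms of the entrywise absolute value of the coefficient tensor. For a Gaussian series with entrywise nonnegative coefficients, $u_1=\sigma_*$.

\medskip\noindent(i) Inequality \eqref{eq:new} is attained up to a constant for every choice of its $q$ factors, and it is false without the absolute values (Theorem \ref{thm:opt}). It implies
$$\E\|Y\|\lesssim_{q,\eps}(\log D)^{j/2}\sigma+D^\eps u_{j+1}.$$
In particular, for nonnegative coefficients the weak variance conjecture becomes true when its logarithm is replaced by $D^\eps$. A bound of this shape with $v$ in place of $\sigma_*$ was proved in \cite{BB}. Even for $q=1$, \eqref{eq:new} is sharp in examples where \cite{BBvH,Fock} do not improve on NCK.

\medskip\noindent(ii) Xu, Fu, Qiao and Tao \cite{XFQT} recently found the exact logarithmic exponent for graph matrices and related combinatorial models, by counting terms in trace moments. Inequality \eqref{eq:new} gives graded bounds for arbitrary coefficient tensors. In Section \ref{sec:linear} we use it to determine the exponent, for moments of logarithmic order, in a class of models that need not have an underlying graph.

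\medskip\noindent(iii) Inequality \eqref{eq:new} always implies the first bound in \eqref{eq:old}, but it is not comparable with the second. We improve the second separately, to $\sigma+(\log D)^{q/2}\kappa$, by extending the argument of \cite{Fock} to chaoses (Theorem \ref{thm:kappa}). Both bounds have a Rosenthal form (Theorem \ref{thm:ros}). Together these results strengthen all four upper bounds of \cite[\S2.3]{BLNvH}.

\medskip

We use several ideas from earlier work. We pass from a random matrix to an operator on a truncated Fock space as in \cite{Fock}. Norms indexed by partitions come from Lata{\l}a \cite{Lat}; see also \cite{ALM}. Conditioning in order to reduce mutual information is the idea behind correlation rounding \cite{RT} and the de Finetti theorems of \cite{BH}. Barak, Kelner and Steurer \cite{BKS} combined it with square roots of marginals to optimize polynomials with nonnegative coefficients. The main new ingredient is Proposition \ref{prop:structure}, a multiscale form of this conditioning argument, in which each additional dependence among exchangeable variables costs an additional factor in probability.

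\medskip

\textbf{Notation.} We write $x\lesssim_q y$ if $x\le C_qy$ with $C_q$ depending only on $q$, and $x\asymp_q y$ if also $y\lesssim_q x$. We let $[n]=\{1,\dots,n\}$ and $x_\pm=\max\{\pm x,0\}$. The symbol $\|\cdot\|$ denotes the Euclidean or operator norm, and $\|h\|_{\psi_2}$ is the subgaussian constant. For a random matrix, $\|Y\|_{L^p}=(\E\|Y\|^p)^{1/p}$. All matrices are real.

\section{Matrix chaos inequalities}

We first fix the model and its parameters, then state the inequalities and outline the approach. Proofs are in Appendix \ref{sec:proofs}.

\subsection{Matrix chaos and decoupling}

Let $h^{(t)}_i$ be independent copies of a centered random variable $h$, and let $A_{i_1,\dots,i_q}$ be $d_1\times d_2$ matrices, not all zero. We study the decoupled chaos
\begin{equation}\label{eq:Y}
Y=\sum_{i_1,\dots,i_q\in[m]}h^{(1)}_{i_1}\cdots h^{(q)}_{i_q}A_{i_1,\dots,i_q},
\end{equation}
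which we call Gaussian if $h\sim N(0,1)$. Set $d=d_1\vee d_2$ and $D=(d+m)\vee8$. By decoupling \cite[Theorem 2.1]{BLNvH}, our upper bounds on $\E\|Y\|$ also apply to square-free chaoses in a single family of variables.

\subsection{Flattenings and partitions}

The coefficient tensor is $\A_\bi=(A_{i_1,\dots,i_q})_{i_{q+1},i_{q+2}}$, where $\bi=(i_1,\dots,i_{q+2})$. We write $\bi_B=(i_t)_{t\in B}$, and $|\A|$ for the entrywise absolute value. For a partition $\cP$ of $[q+2]$, define
$$\|\A\|_\cP=\sup\Big\{\sum_\bi\A_\bi\prod_{B\in\cP}x^B(\bi_B):\ \|x^B\|\le1\text{ for all }B\in\cP\Big\}.$$
Merging blocks can only increase this norm.

\begin{definition}
A \emph{$j$-partition} is a partition of $[q+2]$ into $j+2$ blocks that separates $q+1$ from $q+2$. For $0\le j\le q$, let
$$\sigma_j(\A)=\max_{j\text{-partitions }\cP}\|\A\|_\cP,\qquad \sigma=\sigma_0(\A),\qquad u_j=\sigma_j(|\A|),\qquad\lambda_j=\log\Big(e+\frac{\sigma}{u_j}\Big).$$
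\end{definition}

A $0$-partition $\{R,C\}$ arranges $\A$ as a matrix, called a flattening, so $\sigma$ is the parameter of \cite{BLNvH}. Since $u_j\ge\max|\A_\bi|$ and $\sigma^2\le\sum\A_\bi^2$, we have
\begin{equation}\label{eq:lambda}
1\le\lambda_1\le\dots\le\lambda_q\lesssim_q\log D.
\end{equation}

We recall the other two parameters of \cite{BLNvH}. The parameter $v$ is the maximum of $\|\A\|_{\{I,[q+2]\setminus I\}}$ over nonempty $I\subseteq[q]$. The parameter $r$ is the largest value of $\sigma_0$ on a slice of $\A$ obtained by fixing one or more of $i_1,\dots,i_q$. It satisfies $r\le\min\{\sigma,v\}$.

Finally, consider a $1$-partition $\{I,R,C\}$ with $I\subseteq[q]$. For $a\in[m]^I$, let $B_a$ be the slice $\bi_I=a$, with rows indexed by $\bi_R$ and columns by $\bi_C$. Define
\begin{equation}\label{eq:kappa}
\kappa^2=\max\ \lambda_{\max}\Big(\sum_{a,b}B_a^\top B_b\otimes e_be_a^\top\Big),
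\end{equation}
where the maximum is over all $1$-partitions and both orders of $R,C$. For self-adjoint Gaussian series this is the parameter of \cite{Fock}.

\subsection{The main inequalities}

\subsubsection{Weak variance NCK}

\begin{theorem}[Weak variance NCK]\label{thm:main}
Let $Y$ be as in \eqref{eq:Y}. For every $p\ge\log D$,
$$\|Y\|_{L^p}\lesssim_q\|h\|_{\psi_2}^q\ \sigma\prod_{j=1}^q\sqrt{\frac p{\lambda_j}}.$$
\end{theorem}

The choice $p=\log D$ gives \eqref{eq:new}. Each $u_j$ that is polynomially smaller than $\sigma$ removes one factor $\sqrt{\log D}$.

\begin{corollary}\label{cor:gap}
Set $u_{q+1}=0$. For $0\le j\le q$ and $0<\eps\le1$,
$$\|Y\|_{L^{\log D}}\lesssim_q\eps^{-q/2}\|h\|_{\psi_2}^q\big((\log D)^{j/2}\sigma+D^\eps u_{j+1}\big).$$
\end{corollary}

\begin{proof}
If $u_{j+1}\le D^{-\eps/2}\sigma$, then $\lambda_i\ge\frac\eps2\log D$ for all $i>j$. Otherwise $(\log D)^{q/2}\sigma\lesssim_q\eps^{-q/2}D^\eps u_{j+1}$. In both cases apply Theorem \ref{thm:main}.
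\end{proof}

\begin{theorem}[Optimality]\label{thm:opt}
The following hold for Gaussian chaoses.
\begin{enumerate}
\item[(a)] For any $1\le\mu_1\le\dots\le\mu_q\le L$, there is a chaos with $\A\ge0$ entrywise, $\log D\asymp_qL$, $\lambda_j\asymp_q\mu_j$ for all $j\in[q]$, and $\E\|Y\|\asymp_q\sigma\prod_j\sqrt{L/\mu_j}$.
\item[(b)] Every chaos satisfies $\|Y\|_{L^p}\gtrsim_qp^{j/2}\sigma_j(\A)$ for $p\ge2$ and $0\le j\le q$.
\item[(c)] Theorem \ref{thm:main} fails for $q=1$ if $u_1$ is replaced by $\sigma_1(\A)$.
\end{enumerate}
\end{theorem}

Part (b) follows readily from known results. Together with Corollary \ref{cor:gap}, it identifies the power of the logarithm whenever there is a polynomial gap. If $Y$ is Gaussian and $\A\ge0$, then
\begin{equation}\label{eq:twosided}
u_j\ge\eps\sigma\ \text{ and }\ u_{j+1}\le D^{-\eps}\sigma\qquad\Longrightarrow\qquad\|Y\|_{L^{\log D}}\asymp_{q,\eps}(\log D)^{j/2}\sigma.
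\end{equation}

\subsubsection{Strong NCK}

Absolute values may destroy useful cancellations. The next bound does not involve them.

\begin{theorem}[Strong NCK]\label{thm:kappa}
We have $\sigma_1(\A)\le\kappa\le\min\{\sigma,v\}$. For every $p\ge\log D$,
$$\|Y\|_{L^p}\lesssim_q\|h\|_{\psi_2}^q\big(\sigma+p^{q/2}\kappa\big).$$
\end{theorem}

At $p=\log D$ this implies both upper bounds in \eqref{eq:old}. The power $q/2$ is optimal even with $v$ in place of $\kappa$: the diagonal matrix with entries $g^{(1)}_i\cdots g^{(q)}_i$ has $\sigma=v=1$ and expected norm of order $(\log D)^{q/2}$.

\subsubsection{Strong matrix Rosenthal}

\begin{theorem}[Strong matrix Rosenthal]\label{thm:ros}
Suppose that $h$ has unit variance, and let $\alpha=\|h\|_{L^{\log D}}$. Then
$$\E\|Y\|\lesssim_q\min\Big\{\sigma\prod_{j=1}^q\sqrt{\frac{\log D}{\lambda_j}},\ \ \sigma+(\log D)^{q/2}\kappa\Big\}+\alpha^q(\log D)^{(q+1)/2}\,r.$$
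\end{theorem}

This implies the upper bound in \cite[Theorem 2.6]{BLNvH}. It also improves the bound $\sigma+\alpha^q(\log D)^{(q+3)/2}v$ of \cite[Theorem 2.7]{BLNvH}. The possibility of a strong inequality in which $\alpha$ multiplies only $r$ was raised at the end of \cite[\S A.5]{BLNvH}.

\subsection{Conditioning approach}

\subsubsection{The linear case}
Let $q=1$ and $N\approx\log D$. On Fock space, the problem is to bound $\sqrt N$ times a form
$$\sum_{i,a,b,z}\A_{i,a,b}\,\psi(i,a,z)\,\phi(b,z),\qquad z=(z_1,\dots,z_N),$$
where $\psi,\phi$ are unit vectors and $\psi$ is symmetric in $i,z_1,\dots,z_N$. Bounding the form by $\sigma$ gives NCK.

To do better, view $\psi^2$ as a probability distribution. The row index $a$ has entropy at most $\log d$. After conditioning on suitably many of the $z_k$, the mutual information between $a$ and $i$ is therefore $O(1)$. Outside an event of probability $O(1/\lambda)$, their joint law is then at most $e^\lambda$ times a product. This event contributes $O(\sigma/\sqrt\lambda)$ to the form, and its complement contributes at most $e^{\lambda/2}u_1$. We take $\lambda=\lambda_1$.

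\subsubsection{Higher order}
We do not iterate the linear bound, since $u_1$ for random coefficients would involve absolute values of random sums. Instead we treat all indices at once, and group them into clusters of mutually dependent indices at each of the thresholds $\lambda_q,\dots,\lambda_1$. Each merger at threshold $\lambda_i$ costs a factor $1/\lambda_i$ in probability. If there are many mergers, the bound by $\sigma$ suffices. If there are few, the law is dominated by a product over a $j$-partition, and we use $u_j$.

\section{Chaos of linear type}\label{sec:linear}

In a chaos of combinatorial type \cite[\S3]{BLNvH}, each index is a coordinate projection of a common summation variable. We allow arbitrary linear maps.

\begin{definition}
Let $n$ be prime and let $\pi_1,\dots,\pi_{q+2}:\mathbb F_n^k\to\mathbb F_n^k$ be linear. The associated \emph{chaos of linear type} is
$$Y=\sum_{s\in\mathbb F_n^k}h^{(1)}_{\pi_1s}\cdots h^{(q)}_{\pi_qs}\ e_{\pi_{q+1}s}\,e_{\pi_{q+2}s}^\top.$$
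Writing $\pi_B=(\pi_t)_{t\in B}$, define the integers
$$a_j=\max_{\cP,H}\Big(2\dim H-\sum_{B\in\cP}\dim\pi_B(H)\Big),\qquad j_*=\max\{j:a_j=a_0\},$$
where $\cP$ ranges over $j$-partitions and $H$ over subspaces of $\mathbb F_n^k$.
\end{definition}

\begin{theorem}\label{thm:lineartype}
A Gaussian chaos of linear type satisfies
$$\|Y\|_{L^{\log D}}\asymp_{q,k}n^{a_0/2}(\log n)^{j_*/2}.$$
The upper bound, multiplied by $\|h\|^q_{\psi_2}$, also holds for subgaussian $h$ and with arbitrary weights $|f(s)|\le1$ in the sum.
\end{theorem}

\begin{proof}
By Christ's Brascamp--Lieb inequality for finite abelian groups \cite[Theorem 1.1]{Chr}, the best constant $K$ in $\sum_s\prod_Bx^B(\pi_Bs)\le K\prod_B\|x^B\|$ is the maximum of $|H|\prod_B|\pi_B(H)|^{-1/2}$ over subgroups $H$. As $n$ is prime, subgroups are subspaces. Hence $u_j=\sigma_j(\A)=n^{a_j/2}$, so $u_{j_*}=\sigma$ and $u_{j_*+1}\le n^{-1/2}\sigma$.

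Since $n\le D\le n^{k+3}$, we may apply \eqref{eq:twosided} with $\eps=1/(2k+6)$. Weights bounded by one increase neither $\sigma$ nor $u_j$, so the last claim follows from Corollary \ref{cor:gap}.
\end{proof}

The constants are uniform in the maps $\pi_t$. For coordinate projections, the exponents were found in \cite{XFQT}, which also determines $\E\|Y\|$. Our lower bound concerns the logarithmic moment, which can exceed the expectation, as it does for $Y=gI$. When $j_*=0$, however, \eqref{eq:old} shows that also $\E\|Y\|\asymp_{q,k}n^{a_0/2}$.

\section{Applications}

Upper bounds on $u_j$ are enough to apply Theorem \ref{thm:main}, and the Cauchy--Schwarz inequality often provides them.

\subsection{Schur products of patterned matrices}
Let $Y_{ab}=g^{(1)}_{\pi(a,b)}g^{(2)}_{\pi'(a,b)}$ for $a,b\in[n]$. Suppose that any two of the four values $a,b,\pi(a,b),\pi'(a,b)$ determine $(a,b)$. Examples are pairs of orthogonal Latin squares, and the entrywise product of a Toeplitz and a Hankel matrix studied in \cite{Muk}.

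Here $\sigma=\sqrt n$, and we may take $m\le n^2$. Every $1$-partition has blocks of sizes $2,1,1$. Applying Cauchy--Schwarz to the first block against the other two gives $u_1\le1$. Hence $\E\|Y\|\asymp\sqrt n$. In both examples $v\ge\sqrt n$, so \eqref{eq:old} gives only $\sqrt n\log n$.

\subsection{Kikuchi matrices}
Let $1\le k\le\ell\le n/64$. The Kikuchi matrix $X$ is indexed by the $\ell$-subsets of $[n]$, with $X_{S,T}=g_{S\triangle T}$ if $|S\triangle T|=2k$ and $X_{S,T}=0$ otherwise. We have $\sigma^2=\binom\ell k\binom{n-\ell}k$ and $\log D\lesssim\ell\log(n/\ell)$.

Summing over disjoint sets $K,A,B$ of sizes $\ell-k,k,k$, and using $|\Tr(M_1M_2M_3)|\le\prod_i\|M_i\|_F$, we find for unit vectors $x,y,z$ that
$$\sum_{K,A,B}x_{K\cup A}\,y_{K\cup B}\,z_{A\cup B}\le\binom\ell k\binom{2k}k^{1/2}.$$
Thus $(\sigma/u_1)^2\ge(n/8\ell)^k$ and $\lambda_1\ge\frac k4\log(n/\ell)$. Theorem \ref{thm:main} gives
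$$\E\|X\|\lesssim\sigma\sqrt{\ell/k}$$
with a universal constant. Bounds without the factor $\sqrt{\log n}$ are known for this model, by trace computations specific to it \cite{KX,Kik}. Here one follows from a general inequality.

\appendix
\section{Proofs of main results and supporting lemmas}\label{sec:proofs}

Throughout the appendix, implicit constants depend only on $q$, and $N\ge\log D$ is an integer.

\subsection{Reduction to symmetric tensors}

Symmetrization and tail comparison \cite[Lemma 4.6]{LT} give $\|\sum h_ix_i\|_{L^p}\lesssim\|h\|_{\psi_2}\|\sum g_ix_i\|_{L^p}$ for vectors $x_i$ in any normed space. Applying this $q$ times reduces Theorems \ref{thm:main} and \ref{thm:kappa} to the Gaussian chaos $Y_g$ with the same coefficients.

Define
$$\Phi_N=\sup\E\langle\psi,Y_g\phi\rangle,$$
where $\psi,\phi$ range over vector-valued polynomials of unit $L^2$ norm and degree at most $N$ in each Gaussian vector $g^{(t)}$.

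\begin{lemma}\label{lem:fock}
We have $\|Y_g\|_{L^{2N}}\le e\,\Phi_N$.
\end{lemma}

\begin{proof}
Let $\hat Y$ be the self-adjoint dilation of $Y_g$. For $k\le N$, the vector $\hat Y^ke_a$ has degree at most $N$ in each $g^{(t)}$. Hence
$$\E\|Y_g\|^{2N}\le\E\Tr\hat Y^{2N}=\sum_a\E\|\hat Y^Ne_a\|^2\le2d\,\Phi_N^{2N}.\qedhere$$
\end{proof}

We recall the standard Fock space description of Hermite polynomials. Let $a_{t,i}=\partial/\partial g^{(t)}_i$. Multiplication by $g^{(t)}_i$ equals $a_{t,i}+a^*_{t,i}$, and
\begin{equation}\label{eq:ccr}
a_{t,i}a^*_{t,j}=\delta_{ij}+a^*_{t,j}a_{t,i}.
\end{equation}
The span of the Hermite polynomials of degree $n$ in $g^{(t)}$ is isometric to the space of symmetric tensors of order $n$. On this space,
$$(a_{t,i}\psi)(z_2,\dots,z_n)=\sqrt n\,\psi(i,z_2,\dots,z_n),$$
and $a^*_{t,j}a_{t,i}$ is the sum of $n$ copies of $e_je_i^\top$, one in each tensor factor.

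Multiplication by $Y_g$ is therefore the sum of the $2^q$ operators
$$T_{R,C}=\sum_{i_1,\dots,i_q}A_{i_1,\dots,i_q}\otimes\prod_{t\in R\cap[q]}a^*_{t,i_t}\prod_{t\in C\cap[q]}a_{t,i_t},$$
where $\{R,C\}$ is a $0$-partition with $q+1\in R$. Fix one of them.

This operator shifts each Hermite degree by a fixed amount. To bound its contribution to $\Phi_N$, it thus suffices to bound $\langle\psi,T_{R,C}\phi\rangle$ when $\psi$ and $\phi$ have Hermite degrees $n_t+1_{t\in R}$ and $n_t+1_{t\in C}$ in $g^{(t)}$, with $0\le n_t\le N$. Introduce new variables $g^{(t)}_0$ with zero coefficients. Multiplying both vectors by the normalized Hermite polynomial of degree $N-n_t$ in $g^{(t)}_0$ changes neither their norms nor the inner product. So we may assume that all $n_t=N$.

With $W=[q]\times[N]$, we then have $\langle\psi,T_{R,C}\phi\rangle=(N+1)^{q/2}\Lambda(\psi,\phi)$, where
$$\Lambda(\psi,\phi)=\sum_{z\in\{0,\dots,m\}^W}\ \sum_\bi\A_\bi\,\psi(\bi_R,z)\,\phi(\bi_C,z).$$
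The arguments of $\psi$ are indexed by the \emph{positions} $R\sqcup W$, and those of $\phi$ by $C\sqcup W$. Give the positions $t$ and $(t,k)$ the \emph{color} $t$. Both vectors are \emph{symmetric}, meaning invariant under color-preserving permutations of positions.

For arbitrary vectors, symmetric or not, the definition of $\sigma$ gives
\begin{equation}\label{eq:trivial}
|\Lambda(\psi,\phi)|\le\sigma\|\psi\|\|\phi\|.
\end{equation}
We will prove that symmetric unit vectors satisfy
\begin{equation}\label{eq:goal}
|\Lambda(\psi,\phi)|\lesssim\sigma\prod_{j=1}^q\lambda_j^{-1/2}.
\end{equation}
This yields $\Phi_N\lesssim\sigma\prod_j\sqrt{N/\lambda_j}$, and Theorem \ref{thm:main} follows from Lemma \ref{lem:fock} with $N=\lceil p\rceil$.

\subsection{Influences}

In this subsection and the next we consider one side of $\Lambda$. Let $U=R$, and let $Z=(Z_y)_{y\in U\cup W}$ have law $\psi^2$. Everything applies equally to $U=C$ and $\phi^2$. Let $o\in U$ be the matrix coordinate, and put $\bar W=W\cup(U\setminus\{o\})$. Each $Z_y$ takes at most $D$ values. The law of $Z$ is invariant under the group $\Gamma$ of color-preserving permutations, which fixes $o$.

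For a set of positions $K$, let $P(K)$ be the probability mass function of $Z_K$, evaluated at $Z_K$. Put $P(K\mid s)=P(K\cup s)/P(s)$ and
$$\iota(K,K'\mid s)=\log\frac{P(K\cup K'\mid s)}{P(K\mid s)P(K'\mid s)}=\log\frac{P(K\mid s\cup K')}{P(K\mid s)}.$$
These are functions of $Z$, and $\iota$ is symmetric in $K,K'$.

Let $(\tau_y)_{y\in\bar W}$ be independent standard exponential variables, independent of $Z$. For $y\in\bar W$, define the following functions of $Z$:
$$\Inf(K,y)=\E_\tau\,\iota_+\big(K,y\mid\{y'\in\bar W:\tau_{y'}<\tau_y\}\big),\qquad V=\max_{|K|\le q+1}\sum_{y\in\bar W}\Inf(K,y).$$

\begin{lemma}\label{lem:V}
For every $k\ge1$, we have $\E V^k\lesssim_{q,k}N^k$.
\end{lemma}

\begin{proof}
Fix $K$ and an ordering $y_1,y_2,\dots$ of $\bar W$. Let $s_l=\{y_1,\dots,y_{l-1}\}$ and $\iota_l=\iota(K,y_l\mid s_l)$. The sum of the $\iota_l$ telescopes, so
$$\sum_l(\iota_l)_+\le\log\frac1{P(K)}+\sum_l(\iota_l)_-.$$
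We have $\E[1/P(K)]\le D^{q+1}$. Moreover, $e^{-\iota_l}=P(y_l\mid s_l)/P(y_l\mid K\cup s_l)$ has conditional expectation at most one given $Z_{K\cup s_l}$. Thus $e^{(\iota_l)_-}$ has conditional expectation at most two. Since $Z_{K\cup s_l}$ determines $\iota_1,\dots,\iota_{l-1}$, we obtain $\E\exp\sum_l(\iota_l)_-\le2^{|\bar W|}$.

By Cauchy--Schwarz, $\E\exp(\frac12\sum_l(\iota_l)_+)\le e^{C_qN}$. Jensen's inequality over the ordering, and a sum over the at most $2^{|\bar W|+1}$ sets $K$, give $\E e^{V/2}\le e^{C'_qN}$. The claim follows.
\end{proof}

We next specify the random sets on which we condition. A \emph{$\tau$-sample} of a set contains each element independently with probability $1-e^{-\tau}$. The parameters add when we take unions of independent samples. Fix
$$\eta=\frac1{8q},\qquad b\in\mathbb N\ \text{ with }\ q(q+1)3^{q+2}(1-\eta)^b\le\frac18,\qquad M=b(q+1)3^{q+2}.$$

For $j=q,\dots,1$, define a \emph{level-$j$ sample} recursively as the union of
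\begin{itemize}
\item a $\tau$-sample of $W$ with $\tau$ uniform on $[1,2]$, and
\item $M$ level-$i$ samples for each $j<i\le q$, called its \emph{subsamples}.
\end{itemize}
All these sets are independent of each other and of $Z$. As a set, a level-$j$ sample is a $\tau$-sample of $W$ for a random $\tau\in[1,C_q]$ whose density is at most one.

With $s$ a level-$j$ sample and $Z$ held fixed, define
$$\eps_j(K,K')=\PP_s\Big[\iota(K,K'\mid s)>\frac{\lambda_j}{2q}\Big].$$
For $K'\subseteq\bar W$, also define
$$\theta_j(K,K')=\min\Big\{1,\ \frac1{\lambda_j}\sum_{y\in K'}\Inf(K,y)\Big\}.$$

\begin{lemma}\label{lem:eps}
If $K'\subseteq\bar W$ and $|K'|\le q$, then $\eps_j(K,K')\lesssim\theta_j(K,K')$.
\end{lemma}

\begin{proof}
Order $K'$, and let $K'_y$ be the set of predecessors of $y$. Then
$$\iota(K,K'\mid s)=\sum_{y\in K'\setminus s}\iota(K,y\mid s\cup K'_y).$$
Condition on the parameter $\tau\in[1,C_q]$ of $s$. The laws of $s\cup K'_y$ and of a $\tau$-sample of $\bar W\setminus\{y\}$ are product measures that agree outside $U\cup K'$. This set has bounded size, so under the second law each possible pattern on it has probability $\gtrsim1$. Hence, on sets not containing $y$, the first law is at most a constant times the second.

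The density of $\tau$ is at most a constant times $e^{-\tau}$. Therefore
$$\E_s\big[1_{y\notin s}\,\iota_+(K,y\mid s\cup K'_y)\big]\lesssim\Inf(K,y).$$
Now apply Markov's inequality.
\end{proof}

\subsection{Clusters}

A \emph{chain} is a sequence $\cP_{q+1},\cP_q,\dots,\cP_1$ of partitions of $U$ such that $\cP_{q+1}$ consists of singletons and each $\cP_i$ is equal to or coarser than $\cP_{i+1}$. A \emph{link} of the chain is a triple $(i,K,K')$, with $i\in[q]$, such that $K,K'$ are disjoint nonempty unions of blocks of $\cP_{i+1}$, their union is a block of $\cP_i$, and $o\notin K'$.

Let $B$ be a union of blocks of $\cP_j$. Denote by $\mathcal L_j(B)$ the set of links with $i\ge j$ and $K\cup K'\subseteq B$. For $j\le i\le q$, let $\nu_i(B)$ be the number of blocks of $\cP_{i+1}$ in $B$ minus the number of blocks of $\cP_i$ in $B$. Thus $\nu_i=\nu_i(U)$ counts the mergers at level $i$.

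\begin{lemma}\label{lem:count}
Fix a chain and a union $B$ of blocks of $\cP_j$. If $\gamma$ is uniform in $\Gamma$, then for every value of $Z$,
$$\E_\gamma\prod_{(i,K,K')\in\mathcal L_j(B)}\theta_i(\gamma K,\gamma K')\lesssim\prod_{i=j}^q\Big(\frac V{N\lambda_i}\Big)^{\nu_i(B)}.$$
\end{lemma}

\begin{proof}
We expand the product while growing a set $X$ from $\emptyset$ to $B$, one element at a time.

If $X$ is a union of blocks of $\cP_j$, add any element of $B\setminus X$, starting with $o$ if $o\in B$. Call this a free step. Otherwise, let $i\ge j$ be the largest level at which $X$ is not a union of blocks. Choose $B'\in\cP_i$ for which $K=B'\cap X$ and $K'=B'\setminus X$ are both nonempty. Then $(i,K,K')\in\mathcal L_j(B)$. Bound its factor by $\lambda_i^{-1}\sum_{y\in K'}\Inf(\gamma K,\gamma y)$, and in the term indexed by $y$ continue with $X\cup\{y\}$. Call this a step of level $i$.

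No link is used twice within one term, because $X\cap B'$ has grown. Bound the unused factors by one. This produces at most $(q+1)!$ terms.

A step of level $i$ increases the number of blocks of $\cP_k$ that meet $X$ by one if $k>i$, and leaves it unchanged if $k\le i$. A free step increases it by one for all $k\ge j$. Comparing $k=i+1$ with $k=i$ shows that each term has exactly $\nu_i(B)$ steps of level $i$.

The elements of $B\setminus\{o\}$ have distinct colors. Their images under $\gamma$ are thus independent, and each is uniform on at least $N$ positions. Average over them in the reverse of the order in which they were added. Each influence contributes at most $V/N$.
\end{proof}

The following proposition is the main step of the proof. Conditional probabilities in it are taken with the sample and its subsamples held fixed.

\begin{proposition}\label{prop:structure}
One can assign a chain to each value of $Z$ so that the following holds. Fix a chain, and let $\Omega$ be the set of values assigned to it.
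\begin{enumerate}
\item[(a)] We have $\PP[Z\in\Omega]\lesssim\prod_{i=1}^q\lambda_i^{-\nu_i}$.
\item[(b)] Suppose that $\nu_j=0$, and let $s$ be a level-$j$ sample. There are events $E_B$, $B\in\cP_j$, each determined by the subsamples and by $(Z_B,Z_s)$, such that
\begin{equation}\label{eq:mass}
\E_s\E_Z\prod_{B\in\cP_j}\PP[E_B\mid Z_s]\lesssim\prod_{i>j}\lambda_i^{-\nu_i}.
\end{equation}
Moreover, for every fixed value of $Z$ in $\Omega$, with probability at least $3/4$ over the sample,
\begin{equation}\label{eq:good}
\text{all }E_B\text{ hold}\qquad\text{and}\qquad P(U\mid s)\le e^{\lambda_j/2}\prod_{B\in\cP_j}P(B\mid s).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The chain.} Given $Z$ and $\cP_{i+1}$, construct $\cP_i$ as follows. Start from $\{U\}$. As long as some block is a disjoint union $K\cup K'$ of nonempty unions of blocks of $\cP_{i+1}$ with $\eps_i(K,K')\le\eta$, split it, resolving choices by a fixed rule. At most $q$ splits occur. Every link of the resulting chain satisfies $\eps_i(K,K')>\eta$.

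\emph{Proof of (a).} By Lemma \ref{lem:eps},
$$1_\Omega(Z)\lesssim\prod_{(i,K,K')\in\mathcal L_1(U)}\theta_i(K,K').$$
By symmetry, the expectation of the right side is unchanged if a permutation $\gamma\in\Gamma$ is applied to all $K,K'$. Average over $\gamma$ and use Lemmas \ref{lem:count} and \ref{lem:V}.

\emph{The events in (b).} Since $\nu_j=0$, all links in $\mathcal L_j(U)$ have level greater than $j$. There are at most $3^{q+2}$ links at each level. We can therefore allocate to each link $(i,K,K')$ its own $q+1$ batches of $b$ level-$i$ subsamples, using no subsample twice.

Say that a batch \emph{witnesses} its link if it contains a subsample $s'$ with $\iota(K,K'\mid s')>\lambda_i/(2q)$. Let $E_B$ be the event that every link in $\mathcal L_j(B)$ is witnessed by all of its batches. As $s'\subseteq s$, this depends on $Z$ only through $(Z_B,Z_s)$.

Fix a value of $Z$ in $\Omega$. Each batch fails with probability at most $(1-\eta)^b$, so all $E_B$ hold with probability at least $7/8$. With probability at least $1-q\eta=7/8$, every split made in constructing $\cP_j$ satisfies $\iota(K,K'\mid s)\le\lambda_j/(2q)$. Summing over these splits gives \eqref{eq:good}.

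\emph{Proof of \eqref{eq:mass}.} There are at most $q+1$ blocks. By H\"older's inequality, it suffices to show for each $B\in\cP_j$ that
\begin{equation}\label{eq:block}
\E_s\E_Z\,\PP[E_B\mid Z_s]^{q+1}\lesssim\prod_{i>j}\lambda_i^{-(q+1)\nu_i(B)}.
\end{equation}
By the Chernoff bound, each color in $[q]$ has at least $c_qN$ positions outside $s$, except with probability $qe^{-c'_qN}\lesssim N^{-q(q+1)}$. By \eqref{eq:lambda}, this is at most a constant times the right side of \eqref{eq:block}. So we need only consider samples with this property.

For $\gamma\in\Gamma$, define $E_B^\gamma$ by replacing each $K,K'$ with $\gamma K,\gamma K'$ in the definition of $E_B$, keeping the same subsamples. If $\gamma$ fixes $s$ pointwise, symmetry gives $\PP[E_B\mid Z_s]=\PP[E_B^\gamma\mid Z_s]$. For a uniform permutation of this kind, the law of $\gamma|_B$ is at most a constant times its law for uniform $\gamma\in\Gamma$. Hence
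$$\PP[E_B\mid Z_s]\lesssim\E[F\mid Z_s],\qquad F=\E_{\gamma\in\Gamma}1_{E_B^\gamma}.$$
By Jensen's inequality, it remains to bound $\E_Z\E_sF^{q+1}$, where we again allow all samples.

Expand $F^{q+1}$ using independent permutations $\gamma_1,\dots,\gamma_{q+1}$. From $E_B^{\gamma_k}$, keep only the condition on the $k$th batch of each link. For fixed $Z$ and fixed permutations, the retained conditions are independent. By Lemma \ref{lem:eps}, each has probability at most $b\,\eps_i(\gamma_kK,\gamma_kK')\lesssim\theta_i(\gamma_kK,\gamma_kK')$. Therefore
$$\E_sF^{q+1}\lesssim\Big(\E_\gamma\prod_{(i,K,K')\in\mathcal L_j(B)}\theta_i(\gamma K,\gamma K')\Big)^{q+1}.$$
Lemmas \ref{lem:count} and \ref{lem:V} now give \eqref{eq:block}.
\end{proof}

\subsection{Proof of weak variance NCK}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
We must prove \eqref{eq:goal}. Apply Proposition \ref{prop:structure} to $Z\sim\psi^2$ and to $Z'\sim\phi^2$, marking the objects of the second side by primes. The number of chains depends only on $q$. It therefore suffices to bound $\Lambda_0=|\Lambda(\psi1_\Omega,\phi1_{\Omega'})|$ for one pair of chains. Put
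$$\rho_i=\nu_i+\nu_i',\qquad n_k=|\cP_k|+|\cP'_k|-2=q-\sum_{i\ge k}\rho_i.$$
Let $j$ be the largest index in $[q]$ with $n_j\ge j$, and let $j=0$ if there is none. Then $\sum_{i=k}^q(\rho_i-1)\ge0$ for all $j<k\le q$. Since $\log\lambda_i$ is nonnegative and nondecreasing, summation by parts gives
\begin{equation}\label{eq:abel}
\prod_{i>j}\lambda_i^{-\rho_i}\le\prod_{i>j}\lambda_i^{-1}.
\end{equation}

\emph{Case 1: $j=0$ or $u_j>\sigma$.} By \eqref{eq:trivial}, Proposition \ref{prop:structure}(a) and \eqref{eq:abel}, we have $\Lambda_0\lesssim\sigma\prod_{i>j}\lambda_i^{-1/2}$. This suffices, because $\lambda_i\le2$ for $1\le i\le j$.

\emph{Case 2: $j\ge1$ and $u_j\le\sigma$.} We have $j\le n_j\le n_{j+1}\le j$. Hence $\nu_j=\nu_j'=0$, and $\cP_j\cup\cP'_j$ is a $j$-partition.

Use the same level-$j$ sample $s$ on both sides, and let $H,H'$ be the sets on which \eqref{eq:good} holds. Any fixed pair in $\Omega\times\Omega'$ lies in $H\times H'$ with probability at least $1/2$. So
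$$\Lambda_0\le2\,\E_s\sum_{z,\bi}|\A_\bi|\ |\psi1_H|(\bi_R,z)\ |\phi1_{H'}|(\bi_C,z).$$
The conditions defining $H,H'$ depend on $z$ only through $z_s$. For fixed $z_s$ and $B\in\cP_j$, put
$$x^B(\bi_B)=1_{E_B}\sqrt{\PP[Z_B=\bi_B\mid Z_s=z_s]},$$
so that $\|x^B\|^2\le\PP[E_B\mid Z_s=z_s]$. Define $x^B$ for $B\in\cP_j'$ in the same way using $Z'$.

Apply Cauchy--Schwarz in $z_{W\setminus s}$, and then \eqref{eq:good}. This gives
$$\Lambda_0\le2e^{\lambda_j/2}\,\E_s\sum_{z_s}\sqrt{\PP[Z_s=z_s]\,\PP[Z'_s=z_s]}\ \sum_\bi|\A_\bi|\prod_{B\in\cP_j\cup\cP'_j}x^B(\bi_B).$$
The last sum is at most $u_j\prod_B\|x^B\|$. Cauchy--Schwarz in $(s,z_s)$, followed by \eqref{eq:mass} and \eqref{eq:abel}, yields
$$\Lambda_0\lesssim e^{\lambda_j/2}u_j\prod_{i>j}\lambda_i^{-1/2}.$$
Finally, $e^{\lambda_j}u_j=eu_j+\sigma\le4\sigma$. Thus
$$e^{\lambda_j/2}u_j\le4\sigma e^{-\lambda_j/2}\lesssim\sigma\lambda_j^{-j/2}\le\sigma\prod_{i=1}^j\lambda_i^{-1/2}.\qedhere$$
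\end{proof}

\subsection{Proof of optimality}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:opt}}]
(a) We take tensor products of the example in \cite[\S8.1]{BBvH}. Let $n_t=\lceil e^{\mu_t}\rceil$ and $k_t=\lceil L/\mu_t\rceil$. With independent standard Gaussian $n_t\times n_t$ matrices $G_{t,l}$, set
$$X_t=\sum_{l=1}^{k_t}I^{\otimes(l-1)}\otimes(G_{t,l}+G_{t,l}^\top)\otimes I^{\otimes(k_t-l)},\qquad Y=X_1\otimes\dots\otimes X_q.$$
Then $\A\ge0$ and $\log D\asymp L$. Direct computation gives
$$\sigma_0(X_t)^2=2k_t(n_t+1),\qquad\sigma_1(X_t)\le2\sqrt{k_t},\qquad\sigma=\prod_t\sigma_0(X_t).$$
The largest eigenvalues of the summands of $X_t$ add, so $\E\|X_t\|\gtrsim k_t\sqrt{n_t}$. Hence $\E\|Y\|\gtrsim\sigma\prod_t\sqrt{L/\mu_t}$.

Given a $j$-partition with $j\ge1$, merge its $j$ blocks contained in $[q]$ into one. This block contains some $t\ge j$. The resulting tensor of order three is the tensor product of the coefficient tensor of $X_t$ with a tensor of injective norm at most $\prod_{t'\ne t}\sigma_0(X_{t'})$.

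Slice the three test vectors along the indices of $X_t$, and replace each slice by its norm. Since the coefficients of $X_t$ are nonnegative, the injective norm of the product is at most $\sigma_1(X_t)\prod_{t'\ne t}\sigma_0(X_{t'})$. Thus $u_j\le\sigma\sqrt{2/n_j}$ and $\lambda_j\gtrsim\mu_j$.

Theorem \ref{thm:main} now gives the matching upper bound on $\E\|Y\|$. Comparing it with the lower bound gives $\prod_j\lambda_j\lesssim\prod_j\mu_j$, so $\lambda_j\asymp\mu_j$ for all $j$.

(b) Let $\{R,C,I_1,\dots,I_j\}$ be a $j$-partition with $q+1\in R$ and $q+2\in C$. Condition on $g^{(t)}$ for $t\in\bigcup_lI_l$. By the lower bound in \eqref{eq:old}, the conditional expectation of $\|Y\|$ is at least a constant times the norm of the flattening $\{R,C\}$ of the conditional coefficients.

Testing this flattening against fixed unit vectors $x^R,x^C$ gives a scalar decoupled Gaussian chaos, with coefficients $c$, say. By Lata{\l}a's theorem \cite{Lat}, its $L^p$ norm is comparable to $\sum_{\mathcal Q}p^{|\mathcal Q|/2}\|c\|_{\mathcal Q}$, summed over all partitions of its coordinates. Keep $\mathcal Q=\{I_1,\dots,I_j\}$ and optimize over $x^R,x^C$.

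(c) Let $n$ be even, and let $c_1,\dots,c_n$ be the annihilation operators on the exterior algebra of $\mathbb R^n$. Consider $X=\sum_{a,b}G_{ab}c_a^*c_b$ on $\bigwedge^{n/2}\mathbb R^n$, with $G$ standard Gaussian. Then $\log D\asymp n$ and $\sigma^2=\frac n2(\frac n2+1)$.

By the singular value decomposition, $\|\sum M_{ab}c_a^*c_b\|$ is at most the trace norm of $M$. So $\sigma_1(\A)\le\sqrt n$. On the other hand, $\|X\|$ is at least the sum of the $n/2$ largest eigenvalues of $(G+G^\top)/2$. Hence $\E\|X\|\gtrsim n^{3/2}\asymp\sigma\sqrt{\log D}$, although $\sigma/\sigma_1(\A)\to\infty$.
\end{proof}

\begin{remark}
For $q=1$ and $k_1\ge2$, the example in (a) has $\kappa\asymp\sigma$. Indeed, the matrix in \eqref{eq:kappa} is entrywise nonnegative. Its block coupling the first $\lfloor k_1/2\rfloor$ summands with the others is a tensor product of two flattenings, and has norm of order $\sigma^2$. The inequalities of \cite{BBvH,Fock} recalled in the introduction thus lose at least a factor $\sqrt{\log n_1}$ here, while Theorem \ref{thm:main} is sharp.
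\end{remark}

\subsection{Proof of strong NCK}

For $q=1$ the following argument is that of \cite{Fock}.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:kappa}}]
The quadratic form of the matrix in \eqref{eq:kappa} at $x=(x_a)$ is $\sum_{a,b}\langle B_ax_b,B_bx_a\rangle$. Product vectors $x$ give $\kappa\ge\sigma_1(\A)$. By Cauchy--Schwarz, the form is at most $\sum_{a,b}\|B_ax_b\|^2\le\sigma^2\|x\|^2$. With $M_{klw}=\sum_a(B_a)_{kl}(x_a)_w$, it also equals
$$\sum M_{klw}M_{kwl}\le\sum M_{klw}^2\le v^2\|x\|^2.$$
This proves the first claim.

Let $T=T_{R,C}$, and expand $T^*T$ by applying \eqref{eq:ccr} for each $t\in R\cap[q]$. The terms are indexed by the set $I\subseteq R\cap[q]$ of colors in which the second summand of \eqref{eq:ccr} is chosen.

On symmetric tensors of order at most $N$ in each color, a term with $I\ne\emptyset$ is a sum of at most $N^q$ copies of the matrix in \eqref{eq:kappa} for the partition $\{I,R\setminus I,C\}$. Its quadratic form is therefore at most $N^q\kappa^2$ on unit vectors. The term $I=\emptyset$ is $T'^*T'$, where $T'$ is obtained from $T$ by replacing each $a^*_{t,i_t}$ with the column vector $e_{i_t}$.

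Expand $T'T'^*$ in the same way. The terms with $\emptyset\ne I\subseteq C\cap[q]$ are again at most $N^q\kappa^2$, with the roles of rows and columns exchanged. The remaining term is the Gram matrix of the flattening $\{R,C\}$, whose norm is at most $\sigma^2$. Thus $\Phi_N\lesssim\sigma+N^{q/2}\kappa$, and Lemma \ref{lem:fock} with $N=\lceil p\rceil$ concludes the proof.
\end{proof}

\subsection{Proof of strong matrix Rosenthal}

We compare $Y$ with the Gaussian model, in the spirit of the universality principle of \cite{BvH}. Operator proofs of universality for independent sums are announced in \cite{Fock}.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:ros}}]
Let $N=\lceil\log D\rceil$. By the two bounds on $\Phi_N$ proved above, it suffices to show that
$$\E\|Y\|\lesssim\Phi_N+\alpha^qN^{(q+1)/2}r.$$
By symmetrization, we may assume that $h$ is symmetric.

\emph{Truncation.} Let $\bar h=h1_{|h|\le e\alpha}$. Then
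$$\E|h-\bar h|\le\frac{\E|h|^{\log D}}{(e\alpha)^{\log D-1}}=\frac{e\alpha}D.$$
By \cite[Theorem 2.4]{BLNvH}, the chaos of order $q-1$ given by any slice $i_t=i$ has expected norm $\lesssim\alpha^{q-1}N^{(q-1)/2}r$. By the contraction principle, this remains true if some of its variables are truncated. Since $m\le D$, replacing $h$ by $\bar h$ one color at a time changes $\E\|Y\|$ by $\lesssim\alpha^qN^{(q-1)/2}r$. We may thus assume that $|h|\le e\alpha$ and $0<\varsigma^2=\E h^2\le1$.

\emph{Removing the diagonal part.} Let $\mathcal H\subseteq L^2(h_1,\dots,h_m)$ be spanned by the functions of at most $N$ variables. Let $H_i$ be the compression to $\mathcal H$ of multiplication by $h_i$. The proof of Lemma \ref{lem:fock} gives
$$\E\|Y\|\le e\,\Big\|\sum A_{i_1,\dots,i_q}\otimes H_{i_1}\otimes\dots\otimes H_{i_q}\Big\|.$$
Let $E_i$ denote expectation over $h_i$, and let $Q_i=1-E_i$. These projections preserve $\mathcal H$, and $\sum_iQ_i\le N$ on $\mathcal H$. Since $h$ is centered,
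$$H_i=J_i+Q_iH_iQ_i,\qquad J_i=Q_iH_iE_i+E_iH_iQ_i.$$
Both $H_i$ and $J_i$ have the form $Q_iF_i+F_i'Q_i$ with $\|F_i\|,\|F_i'\|\le e\alpha$. For arbitrary bounded operators $B_i$, the operator Cauchy--Schwarz inequality therefore gives
\begin{align*}
\Big\|\sum B_i\otimes H_i\Big\|\vee\Big\|\sum B_i\otimes J_i\Big\|&\le e\alpha\sqrt N\Big(\Big\|\sum B_i\otimes e_i\Big\|+\Big\|\sum B_i\otimes e_i^\top\Big\|\Big),\\
\Big\|\sum B_i\otimes Q_iH_iQ_i\Big\|&\le e\alpha N\max_i\|B_i\|.
\end{align*}
Replace $H$ by $J$ one color at a time. To bound each difference, use the second inequality once and then the first $q-1$ times. This ends with flattenings of slices, so the total error is $\lesssim\alpha^qN^{(q+1)/2}r$.

\emph{The remaining operator.} Put $\xi_i=h_i/\varsigma$ and $\xi_I=\prod_{i\in I}\xi_i$, and decompose $L^2(h_i)=\operatorname{span}\{1,\xi_i\}\oplus\mathcal K_i$. Then
$$\mathcal H=\bigoplus_{|S|\le N}\Big(\bigotimes_{i\in S}\mathcal K_i\Big)\otimes\operatorname{span}\{\xi_I:I\cap S=\emptyset,\ |I|\le N-|S|\}.$$
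Each $J_i$ preserves these summands and acts only on the last factor, with matrix entries $\varsigma1_{I\triangle I'=\{i\}}$.

For Gaussian monomials $g_I=\prod_{i\in I}g_i$, we have $\E[g_Ig_ig_{I'}]=1_{I\triangle I'=\{i\}}$. Hence, on each summand, $(J_i)_i$ is $\varsigma$ times a compression of the Gaussian multiplication operators to a space of polynomials of degree at most $N$, tensored with an identity. It follows that
$$\Big\|\sum A_{i_1,\dots,i_q}\otimes J_{i_1}\otimes\dots\otimes J_{i_q}\Big\|\le\Phi_N.\qedhere$$
\end{proof}

\end{document}
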